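\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{hyp}{Assumption}[section]
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}_{n}}
\newcommand{\ud}{\,\mathrm{d}}

\title{A short proof of the minimax rate for a mean pattern under the random action of a compact Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the estimation of a function on a compact Lie group from $n$ randomly translated copies observed in Gaussian white noise. Bigot, Christophe and Gadat proved that the minimax quadratic risk over a Sobolev ball of order $s$ decays as $n^{-2s/(2s+2\nu+d)}$ when $s>2\nu+d$, where $d$ is the dimension of the group and $\nu$ measures the smoothness of the density of the translations. We give a short proof of this theorem. The lower bound, which is its difficult half, is reduced to one Gaussian integral and a comparison of the volumes of two Euclidean balls. The argument applies in the wider range $s\geq\nu$.
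\end{abstract}

\section{Introduction}

Curves or images recorded in repeated experiments often look like deformed and noisy versions of a single template. Grenander's pattern theory \cite{Gre} describes the deformations by a group action, and a basic statistical question is how accurately the template, or mean pattern, can be recovered from $n$ such recordings. For compact Lie groups this question was answered by Bigot, Christophe and Gadat \cite{BCG}. Our purpose is to give a much shorter proof of their theorem.

The setting is as follows. Let $G$ be a compact connected Lie group of dimension $d\geq1$, with Haar probability measure $\ud g$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of the complex space $\LL^2(G)$, on which $G$ acts by the isometries $L_\tau f(g)=f(\tau^{-1}g)$. One observes
\begin{equation}\label{eq:model}
\ud Y_m(g)=L_{\tau_m}f^\star(g)\ud g+\varepsilon\ud W_m(g),\qquad g\in G,\quad m=1,\dots,n.
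\end{equation}
Here $f^\star$ is the unknown mean pattern, $\varepsilon>0$ is fixed, the $W_m$ are standard Gaussian white noises, and the $\tau_m$ are unobserved elements of $G$ drawn from a known density $h\in\LL^2(G)$. All the $\tau_m$ and $W_m$ are independent. Averaging over a translation produces the convolution operator
$$
\K f:=\EE\, L_{\tau_1}f=\int_G L_\tau f\;h(\tau)\ud\tau=f*h .
$$
The theorem of \cite{BCG} says that inverting $\K$ on the low frequencies of the averaged data is optimal in rate. The rate is the one obtained by Koo and Kim \cite{KK} for deconvolution over a group.

The difficulty lies in the lower bound, because the law of each $Y_m$ is a mixture of Gaussian laws. The proof in \cite{BCG}, like the earlier one of Bigot and Gadat \cite{BG} on the circle, relies on Assouad's cube. This requires showing that the log-likelihood ratio between two neighbouring mixtures is bounded in probability, which is done through a second order stochastic expansion and a separate study of its terms. Related comparisons of two mixtures, through their moments, underlie later lower bounds for multi-reference alignment \cite{APS,BNR,DFZ}. See also \cite{BBE} for likelihood expansions around pure noise in parametric latent variable models.

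In the present paper two mixtures are never compared. We let $f^\star$ range over a Euclidean ball of large dimension $p$, and compare each hypothesis with pure noise. Under pure noise the data are unrelated to the hypothesis, so an estimator falls within a quarter of the radius of a uniformly chosen target with probability at most $4^{-p}$. It is then enough to bound the second moment of the likelihood ratio by $e^p$, and this crude bound follows from $e^z\leq1+z+z^2$ for $|z|\leq 1$.

Both ingredients are known in other contexts. Computing the second moment of a mixture likelihood with two independent copies of the latent variable is classical in signal detection \cite{IS}, and is also used in \cite{BNR,DFZ}. The use of a volume ratio in place of a packing set is that of the continuum Fano inequality of Duchi and Wainwright \cite{DW}, and our Cauchy--Schwarz step is an elementary form of the $\chi^2$ bound on Bayes risks of Chen, Guntuboyina and Zhang \cite{CGZ}. The estimator, as well as the frequency band and the size of the test functions, are taken from \cite{BCG}. Our contribution is to observe that these tools settle model \eqref{eq:model} directly. Every statistical step is proved below. The only results we quote are the basic facts of Fourier analysis on $G$ and Weyl's law.

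Section \ref{sec:estim} introduces the Sobolev balls, the estimator and the assumption on $h$. The two bounds are stated in Section \ref{sec:bounds} and proved in Appendix \ref{app:proofs}. Appendix \ref{app:background} lists the classical facts that we use.

\section{Estimation of the mean pattern by deconvolution}\label{sec:estim}

We use the notation of Appendix \ref{app:background}. To each irreducible representation $\pi\in\widehat G$, of dimension $d_\pi$, correspond a space $E_\pi$ of matrix coefficients, a Laplace eigenvalue $\lambda_\pi$ and a Fourier coefficient $c_\pi(f)$. We put
$$
V_T=\bigoplus_{\lambda_\pi<T}E_\pi,\qquad N(T)=\dim V_T,
$$
and denote by $P_T$ the orthogonal projection onto $V_T$. By Weyl's law, $N(T)\sim\omega T^{d/2}$ as $T\to\infty$, with $\omega>0$.

\subsection{Sobolev balls and minimax risk}

\begin{defi}
For $s,A>0$, the Sobolev ball $H_s(G,A)$ consists of the $f\in\LL^2(G)$ such that
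$$
\|f\|_{H_s}^2:=\sum_{\pi\in\widehat G}(1+\lambda_\pi^s)\,d_\pi\|c_\pi(f)\|_F^2\leq A^2 .
$$
\end{defi}

Let $\PP_f$ be the law of $(Y_1,\dots,Y_n)$ when $f^\star=f$, and let $\EE_f$ be the corresponding expectation. An estimator is any measurable $\LL^2(G)$-valued function of the data.

\begin{defi}
The quadratic risk of an estimator $\hat f$ and the minimax risk are
$$
R(\hat f,f)=\EE_f\|\hat f-f\|^2,\qquad \R(A,s)=\inf_{\hat f}\sup_{f\in H_s(G,A)}R(\hat f,f).
$$
\end{defi}

\subsection{The spectral cut-off estimator}

Observing $Y_m$ means observing its coordinates $\int_G\overline{e_j}\ud Y_m$ in an orthonormal basis $(e_j)$ of $\LL^2(G)$. We take $W_m$ to be real: for real $u$, the variables $\int_G u\ud W_m$ are centred and jointly Gaussian with covariance $\langle\cdot,\cdot\rangle$, and the integral extends linearly to complex $u$. Complex noise is covered at the end of Appendix \ref{app:proofs}.

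The coordinates of $Y_m$ in an orthonormal basis of $V_T$ define a random element of $V_T$,
\begin{equation}\label{eq:X}
X_m=P_TL_{\tau_m}f^\star+\varepsilon\xi_m,
\end{equation}
where $\xi_m$ is centred, independent of $\tau_m$, and satisfies $\EE\|\xi_m\|^2=N(T)$. Under the assumption below, $\K$ is invertible on $V_T$, and we set
\begin{equation}\label{eq:estimator}
\hat f_T=\frac1n\sum_{m=1}^n\K^{-1}X_m .
\end{equation}
This is the estimator of \cite{BCG}. Its Fourier coefficients are $\frac1n\sum_m c_\pi(Y_m)c_\pi(h)^{-1}$ for $\lambda_\pi<T$, and zero otherwise.

\subsection{Regularity of the density $h$}

\begin{hyp}\label{hyp:h}
There are $\nu\geq0$ and $C_1,C_2\geq1$ such that, for every nontrivial $\pi\in\widehat G$, the matrix $c_\pi(h)$ is invertible and
$$
\|c_\pi(h)^{-1}\|_{op}^2\leq C_1\lambda_\pi^{\nu},\qquad \|c_\pi(h)\|_{op}^2\leq C_2\lambda_\pi^{-\nu}.
$$
\end{hyp}

This is the smoothness assumption of \cite{BCG}. The trivial representation has to be set aside, since it has $\lambda_\pi=0$ and $c_\pi(h)=1$. Recall that $c_\pi(\K f)=c_\pi(f)c_\pi(h)$, and that the Frobenius and operator norms satisfy $\|MM'\|_F\leq\|M\|_F\|M'\|_{op}$. Parseval's identity therefore gives, for $T\geq1$,
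\begin{align}
\|\K^{-1}f\|^2&\leq C_1T^{\nu}\|f\|^2 &&\text{if } f\in V_T,\label{eq:low}\\
\|\K f\|^2&\leq C_2T^{-\nu}\|f\|^2 &&\text{if } f\perp V_T.\label{eq:high}
\end{align}

\section{Upper and lower bounds}\label{sec:bounds}

We first bound the risk of the estimator \eqref{eq:estimator}.

\begin{thm}\label{th:upper}
Let $s,A>0$ and $T_n=\lfloor n^{2/(2s+2\nu+d)}\rfloor$. Under Assumption \ref{hyp:h}, there is a finite constant $K_1$ such that
$$
\limsup_{n\to\infty}\ n^{\frac{2s}{2s+2\nu+d}}\sup_{f^\star\in H_s(G,A)}R(\hat f_{T_n},f^\star)\leq K_1 .
$$
\end{thm}

The proof is the bias and variance decomposition used in \cite{BCG}, written without matrix entries. The next theorem shows that no estimator achieves a better rate.

\begin{thm}\label{th:lower}
Let $s,A>0$. Under Assumption \ref{hyp:h}, if $s\geq\nu$, there is a constant $K_2>0$ such that
$$
\liminf_{n\to\infty}\ n^{\frac{2s}{2s+2\nu+d}}\,\R(A,s)\geq K_2 .
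$$
\end{thm}

These statements contain Theorems 3.1 and 3.2 of \cite{BCG} (in the numbering of the arXiv version), which give the same conclusions for $s>2\nu+d$. We make no claim of optimality for $s<\nu$.

\appendix

\section{Technical appendix}\label{app:proofs}

\subsection{Proof of Theorem \ref{th:upper}}

Let $f^\star\in H_s(G,A)$ and $T\geq1$. Since $\K$ commutes with $P_T$ and $L_\tau$ is an isometry, \eqref{eq:X} gives
$$
\EE X_1=\K P_Tf^\star,\qquad \EE\|X_1-\EE X_1\|^2\leq\EE\|X_1\|^2\leq A^2+\varepsilon^2N(T).
$$
Thus $\hat f_T$ is an average of $n$ independent and identically distributed vectors with mean $P_Tf^\star$. By the definition of $H_s(G,A)$ and \eqref{eq:low},
\begin{align*}
R(\hat f_T,f^\star)&=\|f^\star-P_Tf^\star\|^2+\frac1n\EE\|\K^{-1}(X_1-\EE X_1)\|^2\\
&\leq A^2T^{-s}+\frac{C_1T^\nu}{n}\bigl(A^2+\varepsilon^2N(T)\bigr).
\end{align*}
For $T=T_n$ we have $n\sim T^{s+\nu+d/2}$ and $N(T)\sim\omega T^{d/2}$. The right-hand side, which does not depend on $f^\star$, is then equivalent to $K_1T_n^{-s}$ with $K_1=A^2+C_1\varepsilon^2\omega$. \hfill$\square$

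\subsection{Proof of Theorem \ref{th:lower}}

\subsubsection{A ball $\Omega$ of test functions}

Define $D\geq1$ by $n=D^{s+\nu+d/2}$, and let $U$ be the space of real-valued functions in $\bigoplus_{D\leq\lambda_\pi<2D}E_\pi$. It is invariant under every $L_\tau$. The direct sum is a sum of eigenspaces of the Laplacian, hence is stable under complex conjugation, so $U$ has real dimension $p=N(2D)-N(D)$. By Weyl's law, we may take $n$ large enough that
$$
p\geq\gamma D^{d/2},\qquad\text{where } \gamma=\tfrac12\,\omega\,(2^{d/2}-1).
$$
Set
$$
\kappa=\min\Bigl\{\frac{A^2}{1+2^s},\ \varepsilon^2,\ \frac{\gamma\varepsilon^2}{1+C_2}\Bigr\},\qquad r^2=\kappa D^{-s},\qquad \Omega=\{f\in U:\|f\|\leq r\}.
$$
Each $f\in\Omega$ satisfies $\|f\|_{H_s}^2\leq(1+(2D)^s)r^2\leq A^2$, so that $\Omega\subset H_s(G,A)$.

\subsubsection{Comparison with pure noise}

Let $f^\star=f\in\Omega$, and expand $Y_m$ in an orthonormal basis of real functions whose first $p$ elements span $U$. The first $p$ coordinates form a vector $y_m\in U$ which, given $\tau_m$, is Gaussian with mean $L_{\tau_m}f$ and covariance $\varepsilon^2\mathrm{Id}_U$. The remaining coordinates are pure noise, independent of $y_1,\dots,y_n$. Consequently
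$$
\Lambda_f:=\frac{\ud\PP_f}{\ud\PP_0}=\prod_{m=1}^n\int_G q(L_\tau f,y_m)\,h(\tau)\ud\tau,
\qquad q(u,y)=\exp\Bigl(\frac{2\langle u,y\rangle-\|u\|^2}{2\varepsilon^2}\Bigr).
$$

\begin{prop}\label{prop:moment}
For every $f\in\Omega$ one has $\EE_0\Lambda_f^2\leq e^{p}$.
\end{prop}

\begin{proof}
Under $\PP_0$ the $y_m$ are independent centred Gaussian vectors with covariance $\varepsilon^2\mathrm{Id}_U$, so for $u,v\in U$,
$$
\EE_0\bigl[q(u,y_m)q(v,y_m)\bigr]=\exp\Bigl(\frac{\|u+v\|^2-\|u\|^2-\|v\|^2}{2\varepsilon^2}\Bigr)=e^{\langle u,v\rangle/\varepsilon^2}.
$$
Let $\tau,\tau'$ be independent with density $h$. Fubini's theorem yields
$$
\EE_0\Lambda_f^2=\bigl(\EE e^{Z}\bigr)^n,\qquad\text{where } Z=\varepsilon^{-2}\langle L_\tau f,L_{\tau'}f\rangle .
$$
By independence and \eqref{eq:high},
$$
\EE Z=\varepsilon^{-2}\|\K f\|^2\leq C_2D^{-\nu}r^2/\varepsilon^2 .
$$
Since $\kappa\leq\varepsilon^2$ and $s\geq\nu$, we also have $|Z|\leq r^2/\varepsilon^2\leq D^{-\nu}\leq1$, and in particular $Z^2\leq D^{-\nu}r^2/\varepsilon^2$. The inequality $e^z\leq1+z+z^2$ on $[-1,1]$ now gives
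$$
\log\EE_0\Lambda_f^2\leq n\,(\EE Z+\EE Z^2)\leq(1+C_2)\frac{nD^{-\nu}r^2}{\varepsilon^2}
=\frac{(1+C_2)\kappa}{\varepsilon^2}D^{d/2}\leq\gamma D^{d/2}\leq p ,
$$
as claimed.
\end{proof}

\subsubsection{A lower bound on the risk over $\Omega$}

Let $\mu$ be the uniform probability measure on $\Omega$. For any $a\in\LL^2(G)$, the set $\{f\in U:\|a-f\|\leq r/4\}$ lies in the ball of $U$ of radius $r/4$ centred at the orthogonal projection of $\mathrm{Re}\,a$ onto $U$. Comparing volumes, we obtain
\begin{equation}\label{eq:volume}
\mu\{f\in\Omega:\|a-f\|\leq r/4\}\leq4^{-p}.
\end{equation}
Let $\hat f$ be any estimator, and let $I_f$ be the indicator of the event $\|\hat f-f\|\leq r/4$. We apply the Cauchy--Schwarz inequality under $\mu\otimes\PP_0$, then Proposition \ref{prop:moment} and \eqref{eq:volume} with $a=\hat f$:
\begin{align*}
\int_\Omega\PP_f\bigl(\|\hat f-f\|\leq r/4\bigr)\ud\mu(f)
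&=\int_\Omega\EE_0[\Lambda_fI_f]\ud\mu(f)\\
&\leq\Bigl(\int_\Omega\EE_0\Lambda_f^2\ud\mu(f)\Bigr)^{1/2}\Bigl(\EE_0\int_\Omega I_f\ud\mu(f)\Bigr)^{1/2}\\
&\leq(e/4)^{p/2}.
\end{align*}
It follows that
$$
\sup_{f\in H_s(G,A)}R(\hat f,f)\geq\int_\Omega R(\hat f,f)\ud\mu(f)\geq\frac{r^2}{16}\Bigl(1-(e/4)^{p/2}\Bigr).
$$
This bound does not depend on $\hat f$. As $r^2=\kappa\,n^{-2s/(2s+2\nu+d)}$ and $p\to\infty$, Theorem \ref{th:lower} holds with $K_2=\kappa/16$. \hfill$\square$

\medskip
\noindent\textbf{Complex noise.} Suppose instead that $W_m=(W_m'+iW_m'')/\sqrt2$, with $W_m'$ and $W_m''$ independent real white noises. The stated properties of $\xi_m$ in \eqref{eq:X} still hold, so the proof of Theorem \ref{th:upper} is unchanged. The test functions are real, so the imaginary part of the data is independent pure noise and does not enter $\Lambda_f$. The proof of Theorem \ref{th:lower} thus applies with $\varepsilon^2/2$ in place of $\varepsilon^2$.

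\section{Background on harmonic analysis and the Laplace--Beltrami operator}\label{app:background}

The facts below are classical. We refer to \cite{Far} for analysis on compact Lie groups and to \cite{Cha} for Weyl's law.

\subsection{Fourier analysis on $G$}

Let $\widehat G$ contain one unitary representative of each equivalence class of irreducible representations of $G$. For $\pi\in\widehat G$, the entries of the matrix $\pi(\cdot)$ span a space $E_\pi$ of smooth functions, of dimension $d_\pi^2$, which is invariant under every $L_\tau$ and hence under $\K$. Put $c_\pi(f)=\int_Gf(g)\pi(g^{-1})\ud g$.

\begin{thm}[Peter--Weyl]
The space $\LL^2(G)$ is the orthogonal Hilbert sum of the $E_\pi$. The component of $f$ in $E_\pi$ is $g\mapsto d_\pi\mathrm{Tr}\bigl(\pi(g)c_\pi(f)\bigr)$, and its squared norm is $d_\pi\|c_\pi(f)\|_F^2$.
\end{thm}

A change of variable shows that $c_\pi(L_\tau f)=c_\pi(f)\pi(\tau^{-1})$. Integrating against $h$ gives $c_\pi(\K f)=c_\pi(f)c_\pi(h)$.

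\subsection{Eigenvalues of the Laplace--Beltrami operator}

Fix a bi-invariant Riemannian metric on $G$, with Laplace--Beltrami operator $\Delta$. This operator commutes with complex conjugation, and $-\Delta$ acts on $E_\pi$ as a scalar $\lambda_\pi\geq0$. Since $G$ is connected, $\lambda_\pi$ vanishes only for the trivial representation. The number $N(T)=\sum_{\lambda_\pi<T}d_\pi^2$ counts the eigenvalues of $-\Delta$ below $T$, with multiplicity.

\begin{thm}[Weyl's law]
There is a constant $\omega>0$, depending only on $d$ and on the Riemannian volume of $G$, such that $N(T)\sim\omega T^{d/2}$ as $T\to\infty$.
\end{thm}

\end{document}
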